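\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title[Positivity of the difference heat kernel]
{Positivity of the difference heat kernel for root systems of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian-weighted bilinear series of Macdonald polynomials, which is the
numerator of Cherednik's global spherical function, is shown to be strictly
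positive on the compact torus, in type $A$ of any rank and for all $0<q,t<1$.
The associated operator is factorized into the flat heat operator and an
explicit Markov operator. This leads to a Laplace type integral
representation, to bounds which do not depend on $t$, and to a Markov chain
with Macdonald polynomial eigenfunctions which converges to circular Dyson
Brownian motion.
\end{abstract}
\maketitle

\noindent
{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] Macdonald polynomials and the Gaussian.
\item[{\S 3}] The construction of the Markov links.
\item[{\S 4}] Positivity of the difference heat kernel.
\item[{\S 5}] A difference analogue of Dyson Brownian motion.
\item[{\S 6}] Appendix.
\end{enumerate}

\section{Introduction}

The heat kernel of the unitary group is a series in irreducible characters,
with coefficients which are Gaussian in the highest weight. The terms
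oscillate, and the positivity of the sum comes from the maximum principle for
the Laplacian. This argument survives when the group is replaced by a root
system with nonnegative multiplicities $k$, see R\"osler \cite{R1}, Schapira
\cite{Sch} and, for the compact torus, Remling and R\"osler \cite{RR} (see also
\cite{LR}). In the rational case R\"osler \cite{R2} proved more: positivity
persists when the flat heat flow is undone. In other words, if $\nabla_k^2$ is
the Dunkl Laplacian, then $e^{-\nabla^2/2}e^{\nabla_k^2/2}$ preserves
nonnegativity of polynomials. In this paper we prove difference analogues of
both statements for root systems of type $A$.

The difference analogue of the heat kernel is due to Cherednik \cite{C1}. It is
the bilinear series $K(y,x)$ in the orthonormalized Macdonald polynomials in
which the term of degree $\lambda$ has weight
$q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}$. After division by a theta function
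in each variable it becomes the {\it global spherical function}, the kernel of
the difference Fourier transform, see \cite{C1}, \cite{C2}, and \cite{St} for
nonreduced root systems. For $t=q$ the series is the radial heat kernel of
$\mathrm{U}(n)$ at time $-\log q$, and for $t=1$ it is a symmetrized theta
function. In both cases it is positive on the compact torus. For other values
of $t$ the maximum principle is not available, because the Macdonald operators
have complex coefficients on the torus and their shifts lead off the torus.

The positivity of $K$ is the Gaussian case of the problem of finding a positive
product formula for Macdonald polynomials. It is what such a formula gives when
one argument is averaged against the Macdonald-Mehta measure (see Remark
\ref{product}). In two variables it therefore follows from the product formula
of Rahman and Verma \cite{RV}. In three or more variables we know of no earlier
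proof for general $q$ and $t$. The recent positivity theorems of McSwiggen and
Sahi \cite{MS} for the Opdam-Cherednik kernel, and of Agulnick \cite{Ag} for the
Askey-Wilson function, concern a different real form. They deal with positive
real arguments, where the polynomials themselves are positive.

We settle the question in type $A$, for every rank and all $0<q,t<1$. The
operator with kernel $K$ turns out to be the product of the flat heat operator
and an explicit Markov operator (Theorem \ref{factor}). Consequently $K$ is a
positive superposition of theta functions, and it lies between two positive
constants which do not depend on $t$ (Theorem \ref{main}). Up to a Gaussian
factor it is the Laplace transform of a positive measure, which implies
log-convexity and majorization inequalities on the torus. It is also the
transition density of a Markov chain which discretizes circular Dyson Brownian
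motion. We do not prove the full product formula, and the other root systems
are not treated.

The proof is by induction on the rank. We write down an integral operator with
nonnegative kernel which links $n$ variables to $n-1$ variables, and we show
that it intertwines the Macdonald operators conjugated by the Gaussian. The
constant function is a cyclic vector for these operators. Hence the integral
operator is determined by a single integral, which is a $q$-beta integral of
Gustafson \cite{G}. The technique of identifying a transform from its
intertwining relations and its value on a cyclic vector is that of \cite{C1}
and \cite{St}.

The intertwining relations reduce to an identity of Kajihara and Noumi
\cite{KN}. The same identity underlies the recursive construction of hyperbolic
eigenfunctions by Halln\"as and Ruijsenaars \cite{HR}. Their recursion, and
that of Rains \cite{Ra} for the elliptic interpolation kernel, are the closest
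relatives of ours. Nested torus integrals for the Macdonald polynomials
themselves were given in \cite{AOS}, but they are built on the Cauchy kernel,
which is not positive. The positive product which replaces it here occurs in
\cite{GRRY}, and theta functions of determinants are inserted in similar
integrals in \cite{DGP}. In probabilistic terms our Markov operator is a
$q$-analogue of the bordering construction of the Gaussian $\beta$-ensemble
with a source, see Forrester and Rains \cite{FR} and Forrester \cite{F}.

Section 2 recalls the facts on Macdonald polynomials that we use and introduces
the conjugated operators. Section 3 constructs the link between consecutive
ranks and computes it on polynomials. Section 4 derives the positivity
theorems, and Section 5 discusses the Markov chain. The Appendix contains a
short proof of the Kajihara-Noumi identity in the form needed.

\section{Macdonald polynomials and the Gaussian}

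Throughout the paper $0<q<1$, $0<t<1$ and $s=t^{1/2}$, and we write
$(a)_\infty=\prod_{m\geq0}(1-aq^m)$.

\subsection{The Macdonald polynomials}

For $x\in(\C^\times)^n$ and $I\subseteq\{1,\ldots,n\}$ we put
\[
x_I=\prod_{i\in I}x_i,\qquad [x]=x_1x_2\cdots x_n .
\]
Quotients $x/y$ and inverses are taken coordinate-wise. Let $\T$ be the unit
circle and $dx$ the Haar probability measure on $\T^n$. Let $\cA_n$ be the
algebra of symmetric Laurent polynomials in $n$ variables. It is dense in the
space $\cC_n$ of symmetric continuous functions on $\T^n$. A linear map between
spaces of continuous functions is called a {\it Markov operator} if it
preserves nonnegativity and maps $1$ to $1$. Such a map is a contraction for
the supremum norm.

Define
\begin{equation}\label{weights}
V_n(x)=\prod_{i\neq j}(x_i/x_j)_\infty,\qquad
E_n(x)=\prod_{i\neq j}(tx_i/x_j)_\infty,\qquad
d\mu_n(x)=\frac{V_n(x)}{N_nE_n(x)}\,dx,
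\end{equation}
where the constant $N_n>0$ makes $\mu_n$ a probability measure on $\T^n$. On
$\T^n$ we have $E_n>0$, and $V_n$ is the product of
$\prod_{i<j}|x_i-x_j|^2$ and a positive continuous function.

Let $\cP_n$ be the set of weakly decreasing $\lambda\in\Z^n$, let
$|\lambda|=\sum_i\lambda_i$, and let $(\cdot,\cdot)$ be the standard inner
product on $\R^n$. We put $\rho_i=\frac{n+1}{2}-i$ and
$q^\lambda t^\rho=(q^{\lambda_i}t^{\rho_i})_i$. The monic Macdonald polynomials
$P_\lambda\in\cA_n$ are extended from partitions to $\cP_n$ by
$P_{\lambda+(1^n)}=[x]P_\lambda$. We use the following facts from
\cite[Ch.~VI]{M}.

The $P_\lambda$ form an orthogonal basis of $\cA_n$ with respect to $\mu_n$,
and $P_\lambda(t^\rho)>0$. The basis is unitriangular with respect to the
monomial basis $\{m_\nu\}$ and the dominance order. For fixed $q$ the
coefficients are real rational functions of $t$ without poles in $(0,1)$.
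Finally, let $T_I$ be the substitution $x_i\mapsto qx_i$ ($i\in I$), and put
\[
A_I(x)=\prod_{i\in I,\,j\notin I}\frac{sx_i-s^{-1}x_j}{x_i-x_j},\qquad
D_r=\sum_{|I|=r}A_I\,T_I .
\]
Then, with $e_r$ the $r$th elementary symmetric polynomial,
\begin{equation}\label{eigen}
D_rP_\lambda=e_r(q^\lambda t^\rho)P_\lambda .
\end{equation}

\subsection{The difference heat kernel}

The role of the Gaussian is played by the function
$\Theta(x)=\prod_i\theta(x_i)$, where
\begin{equation}\label{theta}
\theta(a)=\sum_{m\in\Z}q^{m^2/2}a^m
=(q)_\infty(-q^{1/2}a)_\infty(-q^{1/2}/a)_\infty .
\end{equation}
The function $\theta$ is a positive probability density on $\T$, and
\begin{equation}\label{quasi}
\theta(q^ra)=q^{-r^2/2}a^{-r}\theta(a),\qquad r\in\Z .
\end{equation}

\begin{Def}
Put $\gamma_\lambda=q^{(\lambda,\lambda)/2}\,t^{(\lambda,\rho)}$ and
$h_\lambda=\int|P_\lambda|^2\,d\mu_n$.\\
{\bf a)} The difference heat operator is the linear bijection
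$Q_n:\cA_n\to\cA_n$ defined by $Q_nP_\lambda=\gamma_\lambda P_\lambda$.\\
{\bf b)} The difference heat kernel is
\begin{equation}\label{K}
K_n(y,x)=\sum_{\lambda\in\cP_n}\frac{\gamma_\lambda}{h_\lambda}
P_\lambda(y)P_\lambda(x^{-1}),\qquad x,y\in\T^n .
\end{equation}
\end{Def}

\begin{lem}\label{conv}
The series \eqref{K} converges absolutely and uniformly. For $f\in\cA_n$,
\begin{equation}\label{reproduce}
(Q_nf)(y)=\int K_n(y,x)f(x)\,d\mu_n(x),\qquad \int K_n(y,x)\,d\mu_n(y)=1 .
\end{equation}
\end{lem}

\begin{proof}
The norm of $L^2(\mu_n)$ is equivalent to the $L^2$-norm for the weight
$\prod_{i<j}|x_i-x_j|^2/n!$, for which the Schur polynomials are orthonormal.
The polynomial $P_\lambda$ is a linear combination of the Schur polynomials of
degrees $\nu\leq\lambda$, whose number and supremum norms are bounded by a
polynomial in $(\lambda,\lambda)$. By the Cauchy-Schwarz inequality the same is
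true of $\sup_{\T^n}|P_\lambda|^2/h_\lambda$. Since $(\lambda,\rho)\geq0$, we
have $0<\gamma_\lambda\leq q^{(\lambda,\lambda)/2}$, and the convergence
follows. Orthogonality gives \eqref{reproduce}.
\end{proof}

We need Cherednik's Macdonald-Mehta identity \cite[Thm.~1.2]{C1}.

\begin{thm}[Cherednik]
For $\lambda,\nu\in\cP_n$,
\begin{equation}\label{MM}
\int P_\lambda P_\nu\,\Theta\,d\mu_n
=\gamma_\lambda\gamma_\nu\,P_\lambda(q^\nu t^\rho)\,P_\nu(t^\rho)
\int\Theta\,d\mu_n .
\end{equation}
\end{thm}

The statement in \cite{C1} is for the root system $A_{n-1}$, whose weights are
the orthogonal projections $\bar\lambda$ of the $\lambda\in\Z^n$ on the
hyperplane $|\lambda|=0$. It implies \eqref{MM}. Indeed, we have
$(\lambda,\lambda)=(\bar\lambda,\bar\lambda)+|\lambda|^2/n$, and only the part
of $\Theta$ of degree $-|\lambda|-|\nu|$ contributes to the left hand side.
Hence both sides of \eqref{MM} equal their $A_{n-1}$ versions multiplied by
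$q^{(|\lambda|+|\nu|)^2/2n}$.

\subsection{Conjugation by the Gaussian}

Let $I^c$ denote the complement of $I$. For $r\geq0$ we define
\begin{equation}\label{Z}
Z_r=Z_r^{(n)}=q^{-r/2}\sum_{|I|=r}x_I\,A_{I^c}(x)\,T_I^{-1},
\end{equation}
so that $Z_0=1$, and $Z_r=0$ for $r>n$. These operators preserve $\cA_n$,
because for $f\in\cA_n$ the product $\prod_{i<j}(x_i-x_j)\cdot Z_rf$ is an
antisymmetric Laurent polynomial. The operator $Z_n$ is invertible on $\cA_n$.
The next proposition is a form of Cherednik's $\mathrm{SL}_2(\Z)$-relations
(see also \cite{DK}). We derive it from \eqref{MM}.

\begin{prop}\label{cyclic}
{\bf a)} $Q_n(Z_rf)=e_r\,Q_nf$ for all $f\in\cA_n$.\\
{\bf b)} A subspace of $\cA_n$ which contains $1$ and is stable under
$Z_1,\ldots,Z_n,Z_n^{-1}$ is equal to $\cA_n$.
\end{prop}

\begin{proof}
{\bf a)} Put $D_r^-=\sum_{|I|=r}A_{I^c}T_I^{-1}$. Since
$A_I(x^{-1})=A_{I^c}(x)$, this is the conjugate of $D_r$ by $x\mapsto x^{-1}$.
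We claim that
\begin{equation}\label{adjoint}
\int P_\nu\,(D_r^-g)\,d\mu_n=e_r(q^\nu t^\rho)\int P_\nu\,g\,d\mu_n
\end{equation}
for every symmetric analytic function $g$ on $(\C^\times)^n$. For
$g(x)=P_\lambda(x^{-1})$ this follows from \eqref{eigen} and orthogonality, so
it holds for $g\in\cA_n$. The general case follows by truncating the Laurent
series of $g$, since the functions $A_{I^c}V_n/E_n$ are bounded on $\T^n$.

By \eqref{quasi} we have $D_r^-(\Theta f)=\Theta\,Z_rf$. By \eqref{MM}, the
integral $\int P_\nu\,\Theta f\,d\mu_n$ equals $(Q_nf)(q^\nu t^\rho)$ times a
nonzero constant which does not depend on $f$. Hence \eqref{adjoint} with
$g=\Theta f$ shows that $Q_n(Z_rf)$ and $e_rQ_nf$ agree at all points
$q^\nu t^\rho$ ($\nu\in\cP_n$). These points are Zariski dense.\\
{\bf b)} By {\bf a)}, the image of such a subspace under $Q_n$ contains $1$ and
is stable under multiplication by $e_1,\ldots,e_n,e_n^{-1}$.
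\end{proof}

\section{The construction of the Markov links}

In this section $n\geq2$, $x=(x_1,\ldots,x_n)$ and $z=(z_1,\ldots,z_{n-1})$. We
regard $\cA_n$ as a subalgebra of $\cA_{n-1}[w^{\pm1}]$ by means of the
variables $(z,w)$. The operators $Q_{n-1}$ and $Z_r^{(n-1)}$ act on the
variables $z$. Our aim is to show that $Q_{n-1}^{-1}Q_n$ is an integral
operator with a nonnegative kernel.

\subsection{The links}

Put
\begin{equation}\label{L}
\begin{split}
\Pi(x,z)&=\prod_{i=1}^n\prod_{j=1}^{n-1}(sx_i/z_j)_\infty(sz_j/x_i)_\infty,\\
L(z,x)&=c_n\,\frac{E_{n-1}(z)V_n(x)}{\Pi(x,z)},\qquad
c_n=\frac{(q)_\infty^{n-1}(t)_\infty^{n-1}}{n!}.
\end{split}
\end{equation}
For $x\in\T^n$ and $z\in\T^{n-1}$ we have
$\Pi(x,z)=\prod_{i,j}|(sx_i/z_j)_\infty|^2>0$, so that $L$ is continuous and
nonnegative there. For $a\in\T$ let $\T^n_a=\{x\in\T^n\,|\,[x]=a\}$. This is a
coset of the subgroup $\T^n_1$, and integrals over it are taken with respect to
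the invariant probability measure.

\begin{Def}
For $f\in\cC_n$, $z\in\T^{n-1}$ and $u,w\in\T$ we define
\[
(\Gamma_nf)(z,u)=\int_{\T^n_{u[z]}}f(x)L(z,x)\,dx,\qquad
(\Lambda_nf)(z,w)=\int_\T\theta(u/w)\,(\Gamma_nf)(z,u)\,du .
\]
\end{Def}

Both functions are continuous, and symmetric in $z$. By Fubini's Theorem,
\begin{equation}\label{Phi}
(\Lambda_nf)(z,w)=\int_{\T^n}f(x)\,\Phi(x,z,w)\,dx,\qquad
\Phi(x,z,w)=\theta\Bigl(\frac{[x]}{w[z]}\Bigr)L(z,x).
\end{equation}

\begin{lem}\label{markov}
$\Gamma_n$ and $\Lambda_n$ are Markov operators.
\end{lem}

\begin{proof}
We use Gustafson's $q$-beta integral for $\mathrm{SU}(n)$, see \cite{G}, with
its parameters $a_n$ and $b_n$ set to zero. It states that for
$|a_j|,|b_j|<1$,
\[
\int_{\T^n_1}\frac{V_n(x)\,dx}
{\prod_{i=1}^n\prod_{j=1}^{n-1}(a_jx_i)_\infty(b_j/x_i)_\infty}
=\frac{n!}{(q)_\infty^{n-1}\prod_{j,l=1}^{n-1}(a_jb_l)_\infty}.
\]
Choose $\zeta\in\T$ with $\zeta^n=u[z]$, so that $\T^n_{u[z]}=\zeta\,\T^n_1$,
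and take $a_j=s\zeta/z_j$ and $b_j=sz_j/\zeta$. The double product on the right
hand side becomes $(t)_\infty^{n-1}E_{n-1}(z)$. Hence $\Gamma_n1=1$, and then
$\Lambda_n1=1$. Both kernels are nonnegative.
\end{proof}

\subsection{The intertwining relations}

For $I\subseteq\{1,\ldots,n\}$ we put
\[
G_I(x,z,w)=q^{-|I|/2}\,x_I\,A_{I^c}(x)\,\Phi(x,z,w).
\]

\begin{lem}\label{kernel}
For $1\leq r\leq n$ we have the identity of meromorphic functions
\[
\sum_{|I|=r}T_IG_I=\bigl(Z_r^{(n-1)}+wZ_{r-1}^{(n-1)}\bigr)\Phi,
\]
where the shifts act on $x$ on the left hand side and on $z$ on the right hand
side.
\end{lem}

\begin{proof}
Put $p=t/q$ and $v_j=z_j/s$. Let $I\subseteq\{1,\ldots,n\}$ and
$J\subseteq\{1,\ldots,n-1\}$ have $r$ elements. We compute the effect of the
shifts factor by factor.

A pair $i\in I$, $j\notin I$ contributes
$s(1-a/t)(qa)_\infty(1/a)_\infty$ to $A_{I^c}V_n$, where $a=x_i/x_j$, and $T_I$
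replaces $a$ by $qa$. This gives
\begin{equation}\label{f1}
\frac{T_I(A_{I^c}V_n)}{V_n}=\prod_{i\in I,\,j\notin I}
\Bigl(-\frac{x_j}{sx_i}\Bigr)\frac{x_i-px_j}{x_i-x_j}.
\end{equation}
A pair $j\in J$, $l\notin J$ contributes $s(1-a/t)/(1-a)$ to $A_{J^c}(z)$ and
$(1-pa)/(1-t/a)$ to $(T_J^{-1}E_{n-1})/E_{n-1}$, where now $a=z_j/z_l$. This
gives
\begin{equation}\label{f2}
A_{J^c}(z)\,\frac{T_J^{-1}E_{n-1}}{E_{n-1}}=\prod_{j\in J,\,l\notin J}
\Bigl(-\frac{z_j}{sz_l}\Bigr)\frac{v_l-pv_j}{v_l-v_j}.
\end{equation}
Each of the substitutions $x_i\mapsto qx_i$ and $z_j\mapsto z_j/q$ multiplies
the $(i,j)$th factor of $1/\Pi$ by
\begin{equation}\label{f3}
\frac{1-sx_i/z_j}{1-sz_j/(qx_i)}
=\Bigl(-\frac{sx_i}{z_j}\Bigr)\frac{x_i-v_j}{x_i-pv_j}.
\end{equation}
By \eqref{quasi}, each of $T_I$ and $T_J^{-1}$ multiplies the theta function in
$\Phi$ by
\[
\omega=q^{-r^2/2}\bigl(w[z]/[x]\bigr)^r .
\]

We collect the monomial factors. In $(T_IG_I)/\Phi$ their product is
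\[
q^{r/2}x_I\cdot(-s)^{-r(n-r)}\frac{[x]^r}{x_I^{n}}
\cdot(-s)^{r(n-1)}\frac{x_I^{n-1}}{[z]^r}\cdot\omega=w^rp^{r(r-1)/2},
\]
and in the $J$th term of $(Z_r^{(n-1)}\Phi)/\Phi$ it is
\[
q^{-r/2}z_J\cdot(-s)^{-r(n-1-r)}\frac{z_J^{n-1}}{[z]^r}
\cdot(-s)^{rn}\frac{[x]^r}{z_J^{n}}\cdot\omega=w^rp^{r(r+1)/2}.
\]
The remaining factors in \eqref{f1}--\eqref{f3} form the summands of the sums
$R_r$ and $R_r'$ in \eqref{RR}, with $m=n-1$. Hence
\[
\sum_{|I|=r}T_IG_I=w^rp^{r(r-1)/2}R_r\,\Phi,\qquad
Z_r^{(n-1)}\Phi=w^rp^{r(r+1)/2}R_r'\,\Phi .
\]
The second formula also holds for $r=0$ and $r=n$, where $R_0'=1$ and $R_n'=0$.
The assertion is thus reduced to $R_r=p^rR_r'+R_{r-1}'$, which is Lemma
\ref{KNlemma}{\bf b)}.
\end{proof}

By \eqref{Phi}, the function $\Lambda_nf$ extends analytically to the domain
\[
\Omega=\{(z,w)\,|\,s<|z_j|<s^{-1}\text{ for all }j,\ w\in\C^\times\}.
\]
If $s<q$, then $\Omega$ contains the images of $\T^{n-1}\times\T$ under all the
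shifts $T_J^{-1}$.

\begin{prop}\label{intertwine}
Suppose that $s<q$. For $f\in\cA_n$ and $1\leq r\leq n$,
\[
\Lambda_n\bigl(Z_r^{(n)}f\bigr)
=\bigl(Z_r^{(n-1)}+wZ_{r-1}^{(n-1)}\bigr)\Lambda_nf
\]
at all points $(z,w)\in\T^{n-1}\times\T$ for which the $z_j$ are distinct.
\end{prop}

\begin{proof}
The left hand side equals $\sum_{|I|=r}\int_{\T^n}G_I\cdot(T_I^{-1}f)\,dx$. The
poles of $A_{I^c}$ are cancelled by zeros of $V_n$, so each integrand is
analytic in the region $s<|x_i|<s^{-1}$ ($1\leq i\leq n$). Since $s<q$, we may
move the contours of the variables $x_i$ ($i\in I$) to $|x_i|=q$. After
rescaling these variables, the $I$th integral becomes
$\int_{\T^n}(T_IG_I)\,f\,dx$. Now apply Lemma \ref{kernel}. Both of its sides
are regular at the points in question.
\end{proof}

\subsection{The branching formula}

We can now compute the link on all polynomials, and remove the restriction
on $s$.

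\begin{thm}\label{branch}
For all $0<q,t<1$ and $f\in\cA_n$ we have
\begin{equation}\label{branching}
\Lambda_nf=Q_{n-1}^{-1}Q_nf\qquad\text{on }\T^{n-1}\times\T .
\end{equation}
\end{thm}

\begin{proof}
Write $B=Q_{n-1}^{-1}Q_n:\cA_n\to\cA_{n-1}[w^{\pm1}]$. We have
$e_r(z,w)=e_r(z)+we_{r-1}(z)$, so Proposition \ref{cyclic}{\bf a)} in $n$ and
in $n-1$ variables gives
\begin{equation}\label{Brel}
B\circ Z_r^{(n)}=\bigl(Z_r^{(n-1)}+wZ_{r-1}^{(n-1)}\bigr)\circ B .
\end{equation}

Suppose first that $s<q$. Let $\mathcal{M}$ be the space of $f\in\cA_n$ such
that $\Lambda_nf=Bf$ on $\Omega$. By analyticity it is enough to check this
equality on one product of circles centered at zero in $\Omega$. We have
$1\in\mathcal{M}$ by Lemma \ref{markov}. Proposition \ref{intertwine} and
\eqref{Brel} show that $\mathcal{M}$ is stable under $Z_1,\ldots,Z_n$.

Now let $f\in\mathcal{M}$ and $g=Z_n^{-1}f$. The same two relations with $r=n$
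show that $wZ_{n-1}^{(n-1)}(\Lambda_ng-Bg)$ vanishes on $\T^{n-1}\times\T$. The
operator $Z_{n-1}^{(n-1)}$ is a monomial times the shift $z\mapsto z/q$, so
$\Lambda_ng=Bg$ on $q^{-1}\T^{n-1}\times\T$, and $g\in\mathcal{M}$. Proposition
\ref{cyclic}{\bf b)} yields $\mathcal{M}=\cA_n$.

Finally fix $q$, a Laurent polynomial $f\in\cA_n$ and a point
$(z,w)\in\T^{n-1}\times\T$, and let $s$ vary. By \eqref{Phi}, the left hand
side of \eqref{branching} is analytic in the disc $|s|<1$. The right hand side
is a rational function of $s$ without poles in $(0,1)$, since this holds for
the matrix coefficients of $Q_n$ and $Q_{n-1}^{-1}$ in the monomial bases. The
two sides agree for $0<s<q$, hence for $0<s<1$.
\end{proof}

\section{Positivity of the difference heat kernel}

In this section we iterate Theorem \ref{branch}. For $y=(y_1,\ldots,y_n)$ we
write $y'=(y_1,\ldots,y_{n-1})$.

\subsection{The factorization of the heat operator}

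\begin{Def}
{\bf a)} The flat heat operator $H_n$ on $C(\T^n)$ is defined by
\[
(H_ng)(y)=\int_{\T^n}\Theta(u/y)\,g(u)\,du .
\]
{\bf b)} The operators $U_n:\cC_n\to C(\T^n)$ are defined by $U_1=\mathrm{id}$
and
\[
(U_nf)(u)=U_{n-1}\bigl((\Gamma_nf)(\,\cdot\,,u_n)\bigr)(u').
\]
\end{Def}

The operator $H_n$ multiplies the monomial $u^\nu$ by $q^{(\nu,\nu)/2}$. In
particular it is an injective Markov operator. By Lemma \ref{markov}, $U_n$ is
a Markov operator as well. The following theorem is the difference analogue of
R\"osler's theorem on $e^{-\nabla^2/2}e^{\nabla_k^2/2}$.

\begin{thm}\label{factor}
For all $n\geq1$ and $0<q,t<1$ we have $Q_n=H_nU_n$ on $\cA_n$. Consequently
both $H_n^{-1}Q_n$ and $Q_n$ extend to Markov operators on $\cC_n$.
\end{thm}

\begin{proof}
For $n=1$ we have $Q_1=H_1$. For $n\geq2$, Theorem \ref{branch} and the
induction hypothesis give
\[
\begin{split}
(Q_nf)(y)&=Q_{n-1}\bigl((\Lambda_nf)(\,\cdot\,,y_n)\bigr)(y')\\
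&=\int_\T\theta(u_n/y_n)\,
H_{n-1}U_{n-1}\bigl((\Gamma_nf)(\,\cdot\,,u_n)\bigr)(y')\,du_n
=(H_nU_nf)(y).
\end{split}
\]
Hence $U_nf=H_n^{-1}Q_nf\in\cA_n$ for $f\in\cA_n$, and by density $U_n$ maps
$\cC_n$ into $\cC_n$.
\end{proof}

\subsection{The integral formula}

For $x\in\T^n$ put $x^{(n)}=x$, and consider on the space of arrays
$(x^{(1)},\ldots,x^{(n-1)})\in\T^1\times\cdots\times\T^{n-1}$ the measure
\begin{equation}\label{array}
\prod_{m=2}^n\frac{c_mN_m}{N_{m-1}}\,
\frac{E_m(x^{(m)})\,V_{m-1}(x^{(m-1)})}{\Pi(x^{(m)},x^{(m-1)})}\,dx^{(m-1)} .
\end{equation}
It is positive, finite and nonzero.

\begin{Def}
The measure $M_x$ on $\T^n$ is the image of \eqref{array} under the map
$u_1=x^{(1)}$, $u_m=[x^{(m)}]/[x^{(m-1)}]$ \textup{(}$2\leq m\leq n$\textup{)}.
For $n=1$ it is the point mass at $x$.
\end{Def}

Observe that $M_x$ is supported on $\T^n_{[x]}$. The main result of the paper
is as follows.

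\begin{thm}\label{main}
Let $n\geq1$, $0<q,t<1$ and $x,y\in\T^n$.\\
{\bf a)} The difference heat kernel is given by
\begin{equation}\label{integral}
K_n(y,x)=\int_{\T^n}\Theta(u/y)\,dM_x(u).
\end{equation}
{\bf b)} It is strictly positive. More precisely,
\[
\kappa^{-n}\leq K_n(y,x)\leq\kappa^n,\qquad
\kappa=\frac{(-q^{1/2})_\infty^2}{(q^{1/2})_\infty^2}.
\]
\end{thm}

\begin{proof}
{\bf a)} We have $K_1(y,x)=\theta(x/y)$. Let $n\geq2$ and $f\in\cA_n$. By
Theorem \ref{branch} and Lemma \ref{conv},
\[
(Q_nf)(y)=\int K_{n-1}(y',z)\,(\Lambda_nf)(z,y_n)\,d\mu_{n-1}(z).
\]
We substitute \eqref{weights}, \eqref{L} and \eqref{Phi}, and use
$V_n\,dx=N_nE_n\,d\mu_n$. The right hand side becomes
$\int\widetilde K(y,x)f(x)\,d\mu_n(x)$, where
\[
\widetilde K(y,x)=\frac{c_nN_n}{N_{n-1}}\,E_n(x)\int_{\T^{n-1}}
K_{n-1}(y',z)\,\theta\Bigl(\frac{[x]}{y_n[z]}\Bigr)
\frac{V_{n-1}(z)}{\Pi(x,z)}\,dz .
\]
Both $K_n(y,\cdot)$ and $\widetilde K(y,\cdot)$ belong to $\cC_n$, and by
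\eqref{reproduce} they have the same integrals against all $f\in\cA_n$. Since
$\mu_n$ has full support, $K_n=\widetilde K$. Iteration of this recursion gives
\eqref{integral}.\\
{\bf b)} By the product in \eqref{theta}, the maximum of $\theta$ on $\T$ is
$\theta(1)$ and the minimum is $\theta(-1)>0$. Their quotient is $\kappa$.
Hence \eqref{integral} gives
\[
0<K_n(y,x)\leq\kappa^nK_n(\tilde y,x),\qquad y,\tilde y\in\T^n .
\]
By \eqref{reproduce}, integration against $d\mu_n(\tilde y)$ gives the upper
bound and integration against $d\mu_n(y)$ gives the lower bound.
\end{proof}

\begin{rem}\label{product}
Let $\sigma$ be the Macdonald-Mehta probability measure, proportional to
$\Theta\,d\mu_n$. The case $\nu=0$ of \eqref{MM} and \eqref{reproduce} give
\[
\int\frac{P_\lambda(y)P_\lambda(\tilde y)}{P_\lambda(t^\rho)}\,d\sigma(\tilde y)
=\int P_\lambda(x)\,K_n(y,x)\,d\mu_n(x),\qquad\lambda\in\cP_n .
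\]
By Theorem \ref{main} this is a product formula with a positive measure, in
which the second argument has been averaged.
\end{rem}

\subsection{The global spherical function}

Put $\epsilon=-\log q$. The Poisson summation formula gives
\[
\theta(e^{i\xi})=(2\pi/\epsilon)^{1/2}\sum_{m\in\Z}e^{-(\xi+2\pi m)^2/2\epsilon},
\]
which turns \eqref{integral} into a Laplace transform.

\begin{cor}\label{laplace}
For $x\in\T^n$ and $\eta\in\R^n$ put
$F_x(\eta)=e^{(\eta,\eta)/2\epsilon}K_n(e^{i\eta},x)$.\\
{\bf a)} There is a positive measure $\pi_x$ on $\R^n$ such that
$F_x(\eta)=\int e^{(\xi,\eta)/\epsilon}\,d\pi_x(\xi)$.\\
{\bf b)} The function $\log F_x$ is convex. If $\tilde\eta$ lies in the convex
hull of the permutations of $\eta$, then $F_x(\tilde\eta)\leq F_x(\eta)$.
\end{cor}

\begin{proof}
{\bf a)} Take for $\pi_x$ the periodic lift of $M_x$ to $\R^n$, multiplied by
$(2\pi/\epsilon)^{n/2}e^{-(\xi,\xi)/2\epsilon}$.\\
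{\bf b)} Convexity follows from {\bf a)} and H\"older's inequality. The second
statement follows since $F_x$ is symmetric.
\end{proof}

We finally pass to the root system $A_{n-1}$, whose compact torus is $\T^n_1$.
Its weights are represented exactly once by the $\nu\in\Z^n$ with
$0\leq|\nu|<n$. The theta function and the heat kernel of $A_{n-1}$ are
\[
\begin{split}
\Theta^0(x)&=\sum_{\nu\in\Z^n,\ 0\leq|\nu|<n}q^{(\bar\nu,\bar\nu)/2}x^\nu,\\
K^0_n(y,x)&=\sum_{\lambda\in\cP_n,\ 0\leq|\lambda|<n}
q^{(\bar\lambda,\bar\lambda)/2}\,t^{(\lambda,\rho)}\,
\frac{P_\lambda(y)P_\lambda(x^{-1})}{h_\lambda}.
\end{split}
\]
Up to a positive constant and inversion of one argument, the symmetric global
spherical function of \cite{C1}, \cite{C2} is
$K_n^0(y,x)/(\Theta^0(y)\Theta^0(x))$.

\begin{cor}
For $x,y\in\T^n_1$ we have $K^0_n(y,x)=\int\Theta^0(y/u)\,dM_x(u)$. In
particular, the global spherical function of type $A_{n-1}$ is strictly
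positive on $\T^n_1\times\T^n_1$ for all $0<q,t<1$.
\end{cor}

\begin{proof}
Note that $\Theta(u/y)=\Theta(y/u)$. Take the parts of degree $m$ in $y$ on
both sides of \eqref{integral}, multiply by $q^{-m^2/2n}$, and sum over
$0\leq m<n$. This gives the formula. The measure $M_x$ is nonzero and supported
on $\T^n_1$, where $\Theta^0>0$ by Poisson summation over the weight lattice.
\end{proof}

\section{A difference analogue of Dyson Brownian motion}

By Theorem \ref{main}, the measures $K_n(y,x)\,d\mu_n(x)$ are the transition
probabilities of a Markov chain on unordered $n$-tuples of points of $\T$. Its
eigenfunctions are the $P_\lambda$, with eigenvalues $\gamma_\lambda$. The
kernel $K_n$ is Hermitian by \eqref{K} and real by \eqref{integral}, so the
chain is reversible with respect to $\mu_n$.

Theorem \ref{factor} describes one step from the state $y$ without reference to
Macdonald polynomials. First choose independent points $u_1,\ldots,u_n\in\T$
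with densities $\theta(u_m/y_m)$, and put $x^{(1)}=u_1$. Then, for
$m=2,\ldots,n$, choose $x^{(m)}\in\T^m_{u_1\cdots u_m}$ with density
$L(x^{(m-1)},\cdot\,)$. The new state is $x^{(n)}$.

Fix $k>0$. Circular Dyson Brownian motion with $\beta=2k$ has the generator
\[
\mathcal{G}=\frac12\sum_i\partial_i^2+\frac k2\sum_{i<j}
\cot\Bigl(\frac{\eta_i-\eta_j}{2}\Bigr)(\partial_i-\partial_j),
\qquad x_j=e^{i\eta_j},\quad\partial_j=\frac{\partial}{\partial\eta_j}.
\]
Its Markov semigroup $e^{\tau\mathcal{G}}$ on $\cC_n$ multiplies the Jack
polynomial of degree $\lambda$ and parameter $1/k$ by
$e^{-\tau(\lambda,\lambda+2k\rho)/2}$, cf. \cite{RR}.

\begin{thm}
Let $q=e^{-\epsilon}$ and $t=q^k$. For all $f\in\cC_n$ and $\tau\geq0$,
\[
\lim_{\epsilon\searrow0}Q_n^{\lfloor\tau/\epsilon\rfloor}f=e^{\tau\mathcal{G}}f
\qquad\text{uniformly on }\T^n .
\]
\end{thm}

\begin{proof}
Fix $\lambda\in\cP_n$. The span of the $m_\nu$ with $\nu\leq\lambda$ is finite
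dimensional and stable under $Q_n$. As $\epsilon\searrow0$, its eigenbasis
$\{P_\nu\}$ converges to the basis of monic Jack polynomials
\cite[VI, \S10]{M}, and $\gamma_\nu^{\lfloor\tau/\epsilon\rfloor}$ converges to
$e^{-\tau(\nu,\nu+2k\rho)/2}$. This proves the statement for $f\in\cA_n$. By
Theorem \ref{factor} all powers of $Q_n$ are contractions of $\cC_n$, so it
extends to $\cC_n$ by density.
\end{proof}

\section{Appendix}

We prove the rational function identity used in Lemma \ref{kernel}. For
variables $x_1,\ldots,x_n$, $v_1,\ldots,v_m$ and $p$ we put
\begin{equation}\label{RR}
\begin{split}
R_r&=\sum_{\substack{I\subseteq\{1,\ldots,n\}\\|I|=r}}\
\prod_{i\in I,\,j\notin I}\frac{x_i-px_j}{x_i-x_j}\
\prod_{i\in I}\prod_{l=1}^m\frac{x_i-v_l}{x_i-pv_l},\\
R_r'&=\sum_{\substack{J\subseteq\{1,\ldots,m\}\\|J|=r}}\
\prod_{j\in J,\,l\notin J}\frac{v_l-pv_j}{v_l-v_j}\
\prod_{j\in J}\prod_{i=1}^n\frac{x_i-v_j}{x_i-pv_j}.
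\end{split}
\end{equation}
Part {\bf a)} of the following lemma is the trigonometric case of the identity
of Kajihara and Noumi \cite{KN}, which they also derive from the Cauchy
determinant.

\begin{lem}\label{KNlemma}
Let $1\leq r\leq n$.\\
{\bf a)} If $m=n$, then $R_r=R_r'$.\\
{\bf b)} If $m=n-1$, then $R_r=p^rR_r'+R_{r-1}'$.
\end{lem}

\begin{proof}
{\bf a)} We may assume that all variables are generic. The function
\[
F(\zeta)=\prod_{j=1}^n\frac{(\zeta-px_j)(\zeta-v_j)}{(\zeta-x_j)(\zeta-pv_j)}
\]
has simple poles at $x_i$ and at $pv_j$, with respective residues
\[
\begin{split}
\alpha_i&=(1-p)x_i\prod_{j\neq i}\frac{x_i-px_j}{x_i-x_j}
\prod_l\frac{x_i-v_l}{x_i-pv_l},\\
\beta_j&=p(p-1)v_j\prod_{l\neq j}\frac{v_l-pv_j}{v_l-v_j}
\prod_i\frac{x_i-v_j}{x_i-pv_j}.
\end{split}
\]
For $1\leq k,l\leq n$ the function $F(\zeta)/((\zeta-px_k)(\zeta-v_l))$ has no
other poles and is $O(\zeta^{-2})$ at infinity. Its residues therefore sum to
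zero, which gives
\[
\sum_i\frac{\alpha_i}{x_i-px_k}\cdot\frac1{x_i-v_l}
=\sum_j\frac1{x_k-v_j}\cdot\frac{\beta_j}{p(pv_j-v_l)}.
\]
In other words $XC=CY$ for the matrices
\[
X_{ki}=\frac{\alpha_i}{x_i-px_k},\qquad C_{il}=\frac1{x_i-v_l},\qquad
Y_{jl}=\frac{\beta_j}{p(pv_j-v_l)}.
\]
We apply Cauchy's formula
\[
\det\Bigl(\frac1{a_i-b_j}\Bigr)
=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}.
\]
It shows that $C$ is invertible, so that $X$ and $Y$ have the same
characteristic polynomial. It also shows that the principal minor of $X$ on $I$
is $p^{r(r-1)/2}$ times the $I$th summand of $R_r$, and that the principal
minor of $Y$ on $J$ is $p^{r(r-1)/2}$ times the $J$th summand of $R_r'$. Hence
$R_r=R_r'$.\\
{\bf b)} Let $v_n\to\infty$ in {\bf a)}. In terms of the sums with $m=n-1$, the
left hand side tends to $p^{-r}R_r$. On the right hand side the terms with
$n\notin J$ tend to $R_r'$, and the terms with $n\in J$ tend to
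$p^{n-r}p^{-n}R_{r-1}'$. Multiplication by $p^r$ gives the result.
\end{proof}

\end{document}
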